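\documentclass[oneside,english]{amsart}
\usepackage{geometry,mathtools,amsthm,amssymb,shuffle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\sha}{\mathbin{\tilde{\shuffle}}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\fp}{\mathop{\mathrm{f.p.}}\int}

\begin{document}
\title{Ohno relation for regularized elliptic multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara, and Saito showed that regularized multiple zeta values satisfy the Ohno relation up to a gamma factor. We prove this relation, with the same factor, for iterated integrals on an arbitrary elliptic curve. Their theorem is the rational case. We deduce the relation from a product formula for two arbitrary indices, which also gives exact linear relations among elliptic multiple zeta values. Finally, we show that even the simplest case of the formula cannot hold on a curve of genus at least two.
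\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_1,\dots,k_d$ with $k_d\geq2$, the sum
\[
\zeta(k_1,\dots,k_d)\coloneqq\sum_{0<m_1<\cdots<m_d}m_1^{-k_1}\cdots m_d^{-k_d}
\]
is called a multiple zeta value (MZV). Write $\mathfrak h=\mathbb Q\langle x,y\rangle$ and $\mathfrak h^0=\mathbb Q\oplus y\mathfrak hx$. The regularized MZVs are the values of the shuffle homomorphism $Z^\shuffle:\mathfrak h\to\mathbb R$ that kills $x$ and $y$ and sends $yx^{k_1-1}\cdots yx^{k_d-1}$ to the above sum. Let $\tau$ be the anti-automorphism exchanging $x$ and $y$, and let $\sigma$ be the substitution $x\mapsto x$, $y\mapsto y(1-xT)^{-1}$. Ohno \cite{Ohno} proved that $Z^\shuffle\circ\sigma\circ\tau=Z^\shuffle\circ\sigma$ on $\mathfrak h^0$. Hirose, Murahara, and Saito extended this to all of $\mathfrak h$. In terms of generating series, their main theorem reads as follows.

\begin{thm}[Ohno relation for regularized MZVs, {\cite[Theorems 3 and 5]{HMS}}]\label{thm:HMS}
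If $w\in\mathfrak h^0$ and $v=(1-xA)^{-1}w(1-yB)^{-1}$, then
\[
Z^\shuffle\circ\sigma\circ\tau(v)=\frac{\Gamma(1+A)\Gamma(1-T+B)}{\Gamma(1+B)\Gamma(1-T+A)}\,Z^\shuffle\circ\sigma(v).
\]
\end{thm}

Regularized MZVs are iterated integrals of translates of $dt/t$. We shall replace $1/t$ by the Kronecker function. Let $\Lambda\subset\mathbb C$ be a discrete subgroup, of rank $0$, $1$, or $2$, and put
\[
\theta(t)\coloneqq t\prod_{\lambda\in\Lambda\setminus\{0\}}\Bigl(1-\frac t\lambda\Bigr)e^{t/\lambda+t^2/2\lambda^2}.
\]
Fix $c\in\mathbb C$ and a \emph{kernel}
\[
F(t,u)=e^{ctu}\frac{\theta(t+u)}{\theta(t)\theta(u)}.
\]
When $\Lambda=0$, we also allow $F(t,u)=e^{ctu}/t$, and in particular $F=1/t$. We use the following classical facts (see \cite{BL,Pol}). For $u\notin\Lambda$, the poles of $F(\cdot,u)$ are simple and lie in $\Lambda$, and the residue at $0$ is $1$. There is an additive map $\eta:\Lambda\to\mathbb C$ such that
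\begin{equation}\label{eq:period}
F(t+\lambda,u)=e^{\eta(\lambda)u}F(t,u),\qquad F(-t,-u)=-F(t,u).
\end{equation}
Moreover, $F$ satisfies Fay's identity
\begin{equation}\label{eq:Fay}
F(s,\alpha)F(t,\beta)=F(s+t,\alpha)F(t,\beta-\alpha)+F(s+t,\beta)F(s,\alpha-\beta).
\end{equation}

Let $\varphi_1,\dots,\varphi_n$ be $1$-forms with at most simple poles, and let $r-p>0$. Take their iterated integral along the segment from $p+\varepsilon$ to $r-\varepsilon$, with $\varphi_1$ nearest to $p$, passing above ($+$) or below ($-$) all poles on the way. As $\varepsilon\to0$, it equals a polynomial in $\log\varepsilon$ plus $o(1)$. We denote the constant term by $J^\pm(p;\varphi_1\cdots\varphi_n;r)$, and omit the sign if there are no poles on the way. The empty integral is $1$.

An \emph{index} is a sequence $\bk=(z_1,\dots,z_n)$ of pairs $z_i=(d_i,u_i)$, whose \emph{steps} $d_i$ lie in $\{0\}\cup(\mathbb C\setminus\Lambda)$ and whose \emph{labels} $u_i$ lie in $\mathbb C$. Labels that occur together in a statement are always assumed to be distinct modulo $\Lambda$. Put $s_i=d_1+\dots+d_i$ and $|\bk|=s_n$. We call $\bk$ \emph{null} if all its steps are $0$. For $n\geq1$ and a positive real number $\omega\in|\bk|+\Lambda$, define the regularized elliptic multiple polylogarithm
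\begin{equation}\label{eq:defI}
I_\omega(\bk)\coloneqq e^{\eta(|\bk|-\omega)u_n}J^-(0;\varphi_1\cdots\varphi_{n-1};\omega),\qquad
\varphi_i=F(t-s_i,u_{i+1}-u_i)\,dt.
\end{equation}
Set $I_\omega(\bk)=0$ if $\bk$ is empty or $\omega\notin|\bk|+\Lambda$, and write $I=I_1$. Let $D_{a,b}(\bk)$ be $(z_{a+1},\dots,z_{n-b})$ if $a+b\leq n$ and all deleted entries have step $0$, and let it be $0$ otherwise. All maps on indices are extended linearly.

We first state the direct generalization of Theorem \ref{thm:HMS}. Call $\bk$ \emph{binary} if all $s_i$ are $0$ or $1$ and $|\bk|=1$. For such $\bk$, put
\[
\tau(\bk)=(-1)^{n-1}(z_n,\dots,z_1),\qquad
P_\xi(\bk)=\sum_{\substack{0\leq i\leq n\\ s_i=0}}(z_1,\dots,z_i,(0,\xi),z_{i+1},\dots,z_n).
\]
Take any number of labels $\xi_1,\dots,\xi_M$ and commuting parameters $T_1,\dots,T_M$ with $T_j^2=0$. With $T=T_1+\dots+T_M$, define
\[
\tilde\sigma\coloneqq\prod_{j=1}^M(1-T_jP_{\xi_j}),\qquad
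\rho\coloneqq\sum_{a,b\geq0}(-1)^b\rho_{a,b}D_{a,b},
\]
where $\rho_{a,b}$ is the coefficient of $A^aB^b$ in the gamma factor of Theorem \ref{thm:HMS}.

\begin{thm}[Ohno relation for regularized elliptic multiple polylogarithms]\label{thm:Ohno}
If $\Lambda\cap(0,1]=\emptyset$, then every binary index $\bk$ satisfies
\[
I\circ\tilde\sigma\circ\tau(\bk)=I\circ\tilde\sigma\circ\rho(\bk).
\]
\end{thm}

Theorem \ref{thm:HMS} is the case $F=1/t$, as we check in Section \ref{sec:implies}. Theorem \ref{thm:Ohno} still has three restrictions: there are only two poles, the inserted entries have step $0$, and they are inserted in all orders at once. Our main theorem removes all three. Write $1/\Gamma(1+A)=\sum_ag_aA^a$ and put
\[
\hat I_\omega\coloneqq\sum_{a,b\geq0}(-1)^bg_ag_b\,I_\omega\circ D_{a,b}.
\]
Let $\bk\sha\bl$ be the sum of all shuffles of the sequences $\bk$ and $\bl$. This shuffles the pairs $(d,u)$, and is different from the shuffle product of differential forms.

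\begin{thm}[Main theorem; product formula]\label{thm:main}
For every kernel $F$, all nonempty indices $\bk,\bl$, and all $\omega>0$, we have
\[
\hat I_\omega(\bk\sha\bl)=2\pi i\sum_{0<\omega'<\omega}\hat I_{\omega'}(\bk)\,\hat I_{\omega-\omega'}(\bl).
\]
\end{thm}

The sum is finite because $\Lambda$ is discrete. For null $\bl$ we obtain linear relations. Define $\kappa_m(a,b)$ by
\[
G(A,B;T)\coloneqq\frac{\Gamma(1+A+T)\Gamma(1-B-T)}{\Gamma(1+A)\Gamma(1-B)}=\sum_{a,b,m\geq0}\kappa_m(a,b)A^aB^bT^m.
\]

\begin{thm}[Refined Ohno relation]\label{thm:refined}
Suppose that $\Lambda\cap(0,1)=\emptyset$. Let $\bk$ be an index of length $n\geq1$ and $\bl$ a null index of length $m\geq1$. Then
\[
I(\bk\sha\bl)=\sum_{a,b\geq0}\kappa_m(a,b)I(D_{a,b}\bk)+\delta\sum_{a,b\geq0}\kappa_n(a,b)I(D_{a,b}\bl),
\]
where $\delta=1$ if $\bk$ is null and $\delta=0$ otherwise.
\end{thm}

\begin{example}
Let $\Lambda$ be a lattice with $\Lambda\cap\mathbb R=\mathbb Z$, and choose $c$ so that $\eta(1)=0$. Denote a null index by its labels. Then $I(u_1,\dots,u_n)$ is the generating function of Enriquez's elliptic MZVs of length $n-1$ \cite{Enr}, up to the choice of tangent vectors. Theorem \ref{thm:refined} gives
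\begin{align*}
I\bigl((u_1,u_2)\sha(u_3)\bigr)&=3\zeta(2),\\
I\bigl((u_1,u_2)\sha(u_3,u_4)\bigr)&=\zeta(2)\bigl(I(u_1,u_2)+I(u_3,u_4)\bigr).
\end{align*}
The relations with $m=1$ are the known Fay relations \cite{BMS,Mat}. Even together with the reflection relation $I\circ\tau=I$, they do not linearly span those with $m\geq2$ modulo shorter indices. To see this, sum the products of $[z_1,z_2]$, $[z_3,z_4]$, $[z_5,z_6]$ in all six orders. The coefficients of this sum form a $\tau$-invariant function of indices. It vanishes on every shuffle with a single entry, but takes the value $3$ on $(z_1,z_2)\sha(z_3,\dots,z_6)$.
\end{example}

It is natural to ask for a version in every genus. We show that the simplest case already prevents this. Let $C$ be a compact connected Riemann surface, $E$ an effective divisor, and $U$ a coordinate disc disjoint from $E$. Let $N_1,N_2,N_3$ be flat line bundles on $C$, trivialized over $U$ by flat sections. For $i\neq j$, let $\varphi_{ij}^a$ be a meromorphic $1$-form on $C$ with values in $N_j\otimes N_i^{-1}$, depending holomorphically on $a\in U$, with polar divisor at most $a+E$ and residue $1$ at $a$. Consider the relation
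\begin{equation}\label{eq:simplest}
J(p;\varphi_{ki}^p\varphi_{ij}^a;r)+J(p;\varphi_{ik}^a\varphi_{kj}^a;r)+J(p;\varphi_{ij}^a\varphi_{jk}^r;r)=0.
\end{equation}
For $\varphi_{ij}^a=F(t-a,u_j-u_i)dt$ and small $U$, this is Theorem \ref{thm:main} with $\bk=((a-p,u_i),(r-a,u_j))$, $\bl=((0,u_k))$, and $\omega=r-p$.

\begin{thm}[Optimality of the genus]\label{thm:genus}
Suppose that \eqref{eq:simplest} holds whenever $\{i,j,k\}=\{1,2,3\}$ and $p,r,a\in U$ satisfy $r-p>0$ and $a\notin[p,r]$. Then $C$ has genus at most $1$.
\end{thm}

\begin{rem}
In genus $0$, the Ohno relation has been extended to convergent multiple polylogarithms \cite{KMS} and to regularized refined symmetric MZVs \cite{HMS2}. For $F=1/t$, Theorem \ref{thm:refined} is a form of the translation invariance of iterated beta integrals due to Hirose and Sato \cite{HS1}. For its case $m=1$, see also \cite[Theorem 4.1]{ANR} and \cite[Theorem 1.11]{HS2}.

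Again for $F=1/t$, Theorem \ref{thm:main} without zero steps is \'Ecalle's symmetrality of hyperlogarithmic moulds (\cite{Eca}; see also \cite{BTL}), and the gamma factors are familiar from Stokes matrices \cite{BJL}. We therefore claim no novelty for this kernel. The idea of comparing two lateral continuations of a convolution identity is also \'Ecalle's.

In genus $1$, the closest results known to us are the Fay relations and the elliptic double shuffle relations of \cite{LMS}. The latter concern one puncture and are stated modulo $2\pi i$. Theorem \ref{thm:main} is exact and allows arbitrary poles.
\end{rem}

\section{Proof that Theorem \ref{thm:refined} implies Theorems \ref{thm:HMS} and \ref{thm:Ohno}}\label{sec:implies}

\begin{proof}[Proof of Theorem \ref{thm:Ohno} assuming Theorem \ref{thm:refined}]
We work with binary indices. Put $L=D_{1,0}$ and $R=D_{0,1}$, so that $D_{a,b}=L^aR^b$. Define $Q_\xi$ like $P_\xi$, with $s_i=1$ in place of $s_i=0$. Insertion operators with different labels commute, and the definitions give
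\begin{equation}\label{eq:comm}
\tau P_\xi\tau=-Q_\xi,\qquad LP_\xi=P_\xi L+1,\qquad RP_\xi=P_\xi R.
\end{equation}
By \eqref{eq:period}, the substitution $t\mapsto1-t$ gives $I\circ\tau=I$.

Put $N=\prod_j(1+T_j(P_{\xi_j}+Q_{\xi_j}))$. The operator $P_\xi+Q_\xi$ is the shuffle with the entry $(0,\xi)$. Hence the coefficient of $T_{j_1}\cdots T_{j_m}$ in $N\bk$ is the sum of $\bk\sha\bl$ over the $m!$ null indices $\bl$ with labels $\xi_{j_1},\dots,\xi_{j_m}$. The same monomial has coefficient $m!$ in $T^m$, so Theorem \ref{thm:refined} yields
\[
I(N\bk)=I(G(L,R;T)\bk).
\]
We may replace $\bk$ by $\tilde\sigma\bk$, since $T_j^2=0$ removes all terms with a repeated label. By \eqref{eq:comm},
\[
N\tilde\sigma=\prod_j(1+T_jQ_{\xi_j})=\tau\tilde\sigma\tau,\qquad L\tilde\sigma=\tilde\sigma(L-T),\qquad R\tilde\sigma=\tilde\sigma R.
\]
Therefore $I\circ\tilde\sigma\circ\tau=I\circ\tilde\sigma\circ G(L-T,R;T)$. Finally,
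\[
G(L-T,R;T)=\frac{\Gamma(1+L)\Gamma(1-T-R)}{\Gamma(1-R)\Gamma(1-T+L)}=\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HMS} from Theorem \ref{thm:Ohno}]
Take $F=1/t$, so that the labels play no role. Identify a binary index with the word $e_{s_1}\cdots e_{s_{n-1}}$, where $e_0=x$ and $e_1=-y$. Then $I=Z^\shuffle$, and the two meanings of $\tau$ agree. The operator $L$ deletes an initial $x$ and $-R$ deletes a final $y$. Thus $\rho$ multiplies the series $v$ of Theorem \ref{thm:HMS} by the gamma factor of that theorem.

It remains to show that $Z^\shuffle\circ\tilde\sigma=Z^\shuffle\circ\sigma$. We have $xP_\xi(w)=\partial(xw)$, where $\partial$ is the derivation with $\partial x=x^2$ and $\partial y=0$. Hence $x\tilde\sigma(w)=e^{-T\partial}(xw)$, that is,
\[
\tilde\sigma(w)=(1+xT)^{-1}\,w\big|_{x\mapsto x(1+xT)^{-1}}.
\]
Shuffling with $(1-xT)^{-1}$ places this series at the beginning of a word and after each letter. Consequently $(1-xT)^{-1}\shuffle\tilde\sigma(w)=\sigma(w)$, and we apply $Z^\shuffle$, which sends $(1-xT)^{-1}$ to $1$. This proves Theorem \ref{thm:HMS} modulo $T^{M+1}$ for every $M$.
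\end{proof}

\section{Generating series}

Fix finitely many entries $z=(d,u)$ whose labels are distinct modulo $\Lambda$. Let $\mathcal A$ be the free associative $\mathbb C$-algebra on these entries, modulo all words with a repeated entry. Let $\mathcal A_2$ be the quotient of $\mathcal A\otimes\mathcal A$ by the tensors of two words with a common entry. The rule $z\mapsto z\otimes1+1\otimes z$ defines an algebra homomorphism $\Delta:\mathcal A\to\mathcal A_2$.

We identify a function $f$ of indices with $\sum_{\bk}f(\bk)\bk\in\mathcal A$. The coefficient of $\bk\otimes\bl$ in $\Delta f$ is then $f(\bk\sha\bl)$. Let $X\in\mathcal A$ be the sum of the entries with step $0$. It is nilpotent, and $X^afX^b=f\circ D_{a,b}$. In particular,
\begin{equation}\label{eq:hat}
\hat I_\omega=\Gamma(1+X)^{-1}\,I_\omega\,\Gamma(1-X)^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:refined} assuming Theorem \ref{thm:main}]
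We compute in $\mathcal A_2$ modulo the tensors whose second word is not null. Since $\Lambda\cap(0,1)=\emptyset$, the function $\hat I_\omega$ vanishes on null indices for $0<\omega<1$. Theorem \ref{thm:main} therefore says that $\Delta\hat I_1=\hat I_1\otimes1+1\otimes\hat I_1$. With $X_1=X\otimes1$ and $X_2=1\otimes X$, we obtain from \eqref{eq:hat} that
\begin{align*}
\Delta I={}&\frac{\Gamma(1+X_1+X_2)}{\Gamma(1+X_1)}(I\otimes1)\frac{\Gamma(1-X_1-X_2)}{\Gamma(1-X_1)}\\
&+\frac{\Gamma(1+X_1+X_2)}{\Gamma(1+X_2)}(1\otimes I)\frac{\Gamma(1-X_1-X_2)}{\Gamma(1-X_2)}.
\end{align*}
The coefficient of $\bk\otimes\bl$ is the desired identity.
\end{proof}

\section{Proof of the main theorem assuming two propositions}

Adding a constant $u$ to all labels multiplies each nonzero term in Theorem \ref{thm:main} by the same number $e^{\eta(|\bk|+|\bl|-\omega)u}$. We may thus assume that no label lies in $\Lambda$.

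For an index $\bk$ of length $n$ and a further label $\nu$, put
\[
\Phi^\nu_\pm(\bk;t)\coloneqq J^\pm(0;\varphi_1\cdots\varphi_n;t),
\]
where the forms are those of \eqref{eq:defI} with $u_{n+1}=\nu$. Put also
\[
\Psi^\nu_\pm(\bk;t)\coloneqq\sum_{a\geq0}g_a\Phi^\nu_\pm(D_{a,0}\bk;t).
\]
Let $\Phi_\pm(t)$ and $\Psi_\pm(t)=\Gamma(1+X)^{-1}\Phi_\pm(t)$ be the generating series for $\nu=0$. Their singularities are isolated and logarithmic, so they are locally square integrable on $[0,\infty)$.

We write $(f*g)(t)=\int_0^tf(p)g(t-p)\,dp$, and use $*$ also for the convolution of locally finite measures on $[0,\infty)$. Let $\mathbf1$ be the constant function $1$ and $\delta_\omega$ the Dirac measure at $\omega$.

\begin{prop}\label{prop:conv}
For either sign, we have $(\Psi_\pm\otimes1)*(1\otimes\Psi_\pm)=\mathbf1*\Delta\Psi_\pm$ in $\mathcal A_2$.
\end{prop}

\begin{prop}\label{prop:jump}
Put $S=\delta_0+2\pi i\sum_{\omega>0}\hat I_\omega\delta_\omega$. Then $\Psi_-=S*\Psi_+$ almost everywhere.
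\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:conv} and \ref{prop:jump}]
The two propositions give
\begin{align*}
\Delta S*\mathbf1*\Delta\Psi_+&=\mathbf1*\Delta\Psi_-=(\Psi_-\otimes1)*(1\otimes\Psi_-)\\
&=(S\otimes1)*(1\otimes S)*(\Psi_+\otimes1)*(1\otimes\Psi_+)\\
&=(S\otimes1)*(1\otimes S)*\mathbf1*\Delta\Psi_+.
\end{align*}
Suppose that $H=\Delta S-(S\otimes1)*(1\otimes S)$ is nonzero, and let $H_0$ be its component of lowest total length. The component of $\Delta\Psi_+$ of length $0$ is $\mathbf1$, so $H_0*\mathbf1*\mathbf1=0$. Differentiating twice as a distribution gives $H_0=0$, a contradiction. Thus $H=0$. The coefficient of $(\bk\otimes\bl)\delta_\omega$ in this equation is the theorem.
\end{proof}

\section{Proof of Proposition \ref{prop:conv}}

We first take $t>0$ small, so that the sign $\pm$ is irrelevant. Let $\mathcal O$ be the space of finite sums $f=\sum_jh_j(t)(\log t)^j$ with $h_j$ holomorphic at $0$, and put $f^0=h_0(0)$. The substitution $p=tp'$ shows that $t^a\mathcal O*t^b\mathcal O\subset t^{a+b+1}\mathcal O$ for integers $a,b\geq0$.

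Let $\fp_0^t$ denote the constant term of $\int_\varepsilon^{t-\varepsilon}$. If $f\in\mathcal O$ is extended by zero to the negative axis, its distributional derivative is the finite part of $f'$ plus $f^0\delta_0$. Hence, for $f,g\in\mathcal O$ and small $t>0$,
\begin{align}
(f*g)'(t)&=\fp_0^tf(p)g'(t-p)\,dp+g^0f(t),\label{eq:d1}\\
(f*g)''(t)&=\fp_0^tf'(p)g'(t-p)\,dp+g^0f'(t)+f^0g'(t).\label{eq:d2}
\end{align}

If $\bk$ has last label $u$, and $\bk^-$ is $\bk$ without its last entry, then
\begin{equation}\label{eq:ode}
\frac d{dt}\Psi^\nu(\bk;t)=\Psi^u(\bk^-;t)\,F(t-|\bk|,\nu-u).
\end{equation}
Indeed, $\Phi^\nu$ satisfies this equation, and deleting entries of step $0$ does not change $|\bk|$. Moreover $\Psi^\nu(\bk)\in\mathcal O$, and modulo $t\mathcal O$ we have
\begin{equation}\label{eq:lead}
\Psi^\nu(\bk;t)\equiv
\begin{cases}
\text{the coefficient of $A^n$ in }t^A/\Gamma(1+A)&\text{if $\bk$ is null of length $n$},\\
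0&\text{if $\bk$ is not null}.
\end{cases}
\end{equation}
In the first case all forms have residue $1$ at $0$. In the second, the form belonging to the first nonzero step is regular at $0$.

\begin{lem}\label{lem:local}
For all indices $\bk,\bl$, every further label $\nu$, and small $t>0$,
\[
\bigl(\Psi^\nu(\bk)*\Psi^\nu(\bl)\bigr)'=\Psi^\nu(\bk\sha\bl).
\]
\end{lem}

\begin{proof}
We use induction on the total length, for all $\nu$ at once. If one index is empty, the claim is $(\mathbf1*f)'=f$. Otherwise let $u$ and $v$ be the last labels of $\bk$ and $\bl$, and put
\begin{align*}
f&=\Psi^\nu(\bk),&f_1&=\Psi^u(\bk^-),&f_2&=\Psi^v(\bk),&F_u&=F(t-|\bk|-|\bl|,\nu-u),\\
g&=\Psi^\nu(\bl),&g_1&=\Psi^v(\bl^-),&g_2&=\Psi^u(\bl),&F_v&=F(t-|\bk|-|\bl|,\nu-v).
\end{align*}
By \eqref{eq:ode} and Fay's identity \eqref{eq:Fay},
\[
f'(p)g'(t-p)=F_u\,f_1(p)g_2'(t-p)+F_v\,f_2'(p)g_1(t-p).
\]
By \eqref{eq:lead}, we have $f_2^0=f^0$ and $g_2^0=g^0$. So \eqref{eq:d1} and \eqref{eq:d2} give
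\[
(f*g)''=F_u\,(f_1*g_2)'+F_v\,(f_2*g_1)'+g^0(f'-F_uf_1)+f^0(g'-F_vg_1).
\]
If $g^0\neq0$, then $\bl$ is null, and $f'=F_uf_1$ by \eqref{eq:ode}. Thus the third term always vanishes, and likewise the fourth. The induction hypothesis and \eqref{eq:ode} now give
\[
(f*g)''=F_u\Psi^u(\bk^-\sha\bl)+F_v\Psi^v(\bk\sha\bl^-)=\frac d{dt}\Psi^\nu(\bk\sha\bl).
\]

The two sides of the lemma therefore differ by a constant, and it suffices to compare them modulo $t\mathcal O$. If $\bk$ or $\bl$ is not null, both sides lie in $t\mathcal O$. If both are null, of lengths $n$ and $m$, then $\bk\sha\bl$ consists of $\binom{n+m}n$ null indices. By \eqref{eq:lead}, the required congruence is the coefficient of $A^nB^m$ in Euler's beta integral
\[
\left(\frac{t^A}{\Gamma(1+A)}*\frac{t^B}{\Gamma(1+B)}\right)'=\frac{t^{A+B}}{\Gamma(1+A+B)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
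Integrating Lemma \ref{lem:local} with $\nu=0$ proves the proposition for small $t$. Fix $r>0$. The poles of all the forms involved make up a discrete set $\Sigma$. Hence, for small $\vartheta_0>0$, the sector $0<|t|<r$, $0<\pm\arg t<\vartheta_0$ contains none of them. The identity continues analytically to this sector, with convolutions taken along the segment $[0,t]$.

As $\vartheta\to\pm0$, the function $p\mapsto\Psi(pe^{i\vartheta})$ tends to $\Psi_\pm(p)$ almost everywhere on $(0,r)$. It is bounded, uniformly in $\vartheta$, by a constant times a power of
\[
1+|\log p|+\sum_{\omega\in\Sigma\cap(0,r]}\bigl|\log|p-\omega|\bigr|.
\]
The convergence thus holds in $L^2(0,r)$, and the identity passes to the limit.
\end{proof}

\section{Proof of Proposition \ref{prop:jump}}

Let $\bk=(z_1,\dots,z_n)$, put $u_{n+1}=0$, and take $t>0$ outside $\Sigma$. For $\omega\in\Sigma\cap(0,t)$, consider the two paths from $0$ to $t$ that pass below the poles before $\omega$ and above the poles after $\omega$. Let $V_\omega$ be the regularized integral of $\varphi_1\cdots\varphi_n$ along the path passing below $\omega$, minus that along the path passing above $\omega$. These differences telescope:
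\[
\Phi^0_-(\bk;t)-\Phi^0_+(\bk;t)=\sum_\omega V_\omega.
\]

Let the paths avoid $\omega$ by half circles of radius $\varepsilon$. On the lower or upper half circle, an iterated integral of $q$ forms equals the product of their residues times $(\pi i)^q/q!$ or $(-\pi i)^q/q!$ respectively, up to $O(\varepsilon)$. We apply the path composition formula and take constant terms as $\varepsilon\to0$. The terms with no form on the half circle cancel, and we get
\[
V_\omega=\sum_{1\leq a\leq b\leq n}J^-(0;\varphi_1\cdots\varphi_{a-1};\omega)\,
\frac{(\pi i)^{q}-(-\pi i)^{q}}{q!}\prod_{j=a}^b\operatorname{Res}_\omega\varphi_j\cdot J^+(\omega;\varphi_{b+1}\cdots\varphi_n;t),
\]
where $q=b-a+1$.

A term vanishes unless $s_a,\dots,s_b\in\omega+\Lambda$. By our convention on steps, this means that $s_a\in\omega+\Lambda$ and $d_{a+1}=\dots=d_b=0$. In that case \eqref{eq:period} gives
\[
\varphi_j=e^{\eta(\omega-s_a)(u_{j+1}-u_j)}F\bigl(t-\omega-(s_j-s_a),u_{j+1}-u_j\bigr)dt\qquad(a\leq j\leq n).
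\]
The product of these exponentials is $e^{\eta(s_a-\omega)u_a}$, which is the factor in \eqref{eq:defI}. Hence the term equals
\[
I_\omega(z_1,\dots,z_a)\,\frac{(\pi i)^q-(-\pi i)^q}{q!}\,\Phi^0_+(z_{b+1},\dots,z_n;t-\omega).
\]
The middle index $(z_{a+1},\dots,z_b)$ is null of length $q-1$, and
\[
\sum_{q\geq1}\frac{(\pi i)^q-(-\pi i)^q}{q!}X^{q-1}=\frac{2i\sin\pi X}X=\frac{2\pi i}{\Gamma(1-X)\Gamma(1+X)}.
\]
Summing over $\bk$, we obtain
\[
\Phi_-(t)=\Phi_+(t)+2\pi i\sum_{0<\omega<t}I_\omega\,\Gamma(1-X)^{-1}\Gamma(1+X)^{-1}\Phi_+(t-\omega).
\]
Multiplying on the left by $\Gamma(1+X)^{-1}$ and using \eqref{eq:hat} gives Proposition \ref{prop:jump}. This completes the proofs of Theorems \ref{thm:Ohno}, \ref{thm:main}, and \ref{thm:refined}.

\section{Proof of Theorem \ref{thm:genus}}

On $U$, write $\varphi_{ij}^a=f_{ij}(t,a)\,dt$. Then $f_{ij}(t,a)-1/(t-a)$ is holomorphic.

\begin{lem}
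For $\{i,j,k\}=\{1,2,3\}$, we have
\begin{align}
f_{ik}(p,a)f_{kj}(r,a)&=f_{ik}(p,r)f_{ij}(r,a)+f_{kj}(r,p)f_{ij}(p,a),\label{eq:AYB}\\
\partial_rf_{ik}(p,r)&=\partial_pf_{ki}(r,p).\label{eq:closed}
\end{align}
\end{lem}

\begin{proof}
Put $K_1(p,r)=J(p;\varphi_{ki}^p;r)$ and $K_2(p,r)=J(p;\varphi_{jk}^r;r)$. The first and third terms of \eqref{eq:simplest} are
\[
\int_p^rK_1(p,t)f_{ij}(t,a)\,dt\qquad\text{and}\qquad\int_p^rf_{ij}(t,a)K_2(t,r)\,dt.
\]
All three terms are locally holomorphic in $(p,r)$, so \eqref{eq:simplest} remains true near the locus $r-p>0$. Applying $\partial_p\partial_r$ gives
\[
\partial_pK_1(p,r)\,f_{ij}(r,a)-f_{ik}(p,a)f_{kj}(r,a)-f_{ij}(p,a)\,\partial_rK_2(p,r)=0.
\]
This is an identity of meromorphic functions of $a$. Its residues at $a=r$ and $a=p$ give $\partial_pK_1=f_{ik}(p,r)$ and $\partial_rK_2=-f_{kj}(r,p)$. Substituting these back proves \eqref{eq:AYB}. Since $\partial_rK_1=f_{ki}(r,p)$, we also get \eqref{eq:closed}.
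\end{proof}

Equation \eqref{eq:AYB} is the scalar associative Yang--Baxter equation, whose connection with curves of arithmetic genus $1$ was found by Polishchuk \cite{Pol}. We bound the genus $g$ of $C$ directly.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Put $h_{ik}^p(r)=f_{ik}(p,r)$. For a fixed $a\neq p$, equation \eqref{eq:AYB} reads
\[
h_{ik}^p=\frac{f_{ik}(p,a)\varphi_{kj}^a-f_{ij}(p,a)\varphi_{kj}^p}{\varphi_{ij}^a}.
\]
Thus $h_{ik}^p$ extends to a meromorphic section of $N_i\otimes N_k^{-1}$ over $C$, depending holomorphically on $p$. By \eqref{eq:closed}, its differential is $\partial_p\varphi_{ki}^p$, whose polar divisor is at most $2p+E$. So $h_{ik}^p$ has a simple pole at $p$, and its other poles are bounded by $E$.

Define a divisor, not necessarily effective, by
\[
E_{ik}\coloneqq\sum_{q\in\operatorname{supp}E}\max_{p\in U}\bigl(-\operatorname{ord}_qh_{ik}^p\bigr)\,q.
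\]
Each maximum is attained for all $p$ outside a discrete set. By \eqref{eq:AYB}, the product $h_{ik}^ph_{kj}^r$ is a linear combination of $h_{ij}^r$ and $h_{ij}^p$ when $p\neq r$. Hence $E_{ik}+E_{kj}\leq E_{ij}$. Adding the same inequality with $j$ and $k$ exchanged, we find
\begin{equation}\label{eq:upper}
E_{kj}+E_{jk}\leq0.
\end{equation}

On the other hand, for distinct $p_1,\dots,p_n\in U$, the sections $h_{jk}^{p_1},\dots,h_{jk}^{p_n}$ of
\[
(N_j\otimes N_k^{-1})(p_1+\dots+p_n+E_{jk})
\]
are linearly independent, as their poles in $U$ show. Flat line bundles have degree $0$. For large $n$, the Riemann--Roch theorem therefore gives $n\leq n+\deg E_{jk}+1-g$. Thus $\deg E_{jk}\geq g-1$, and similarly $\deg E_{kj}\geq g-1$. By \eqref{eq:upper}, we conclude that $2g-2\leq0$.
\end{proof}

\end{document}
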